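\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{mathtools,amssymb,amscd,mathrsfs,enumitem}
\usepackage{hyperref}
\setlist[enumerate]{leftmargin=2.4em,label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\EE}{\mathscr E}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\HH}{\operatorname{HH}}
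\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Gor}{\mathrm{Gor}}
\numberwithin{equation}{section}

\title[Quasi-$F^e$-split heights of proper schemes]
{Quasi-$F^e$-split heights of proper schemes and derived Morita equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that two normal proper varieties over a perfect field of positive characteristic with equivalent dg-categories of perfect complexes have the same quasi-$F^e$-split height for every $e\geq1$, and that one is globally $n$-quasi-$F$-regular exactly when the other is. The varieties need not be Gorenstein, Cohen--Macaulay or projective. More generally, we attach heights to proper dg-categories, with or without a Serre functor, and show that for an arbitrary proper scheme they compute the quasi-$F^e$-split heights of the Gorenstein locus. This extends a theorem of Matsumoto, who treated Gorenstein schemes and $e=1$, and we answer his question about larger $e$. We also prove an inequality of heights for fully faithful functors into a normal Cohen--Macaulay variety of the same dimension. The proofs apply ordinary topological restriction homology to tensor algebras of bimodules which approximate the dual bimodule.
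\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper shows that the dg-category of perfect complexes on a normal proper variety determines all of its quasi-$F^e$-split heights, as well as its quasi-$F$-regularity.

Fix a perfect field $k$ of characteristic $p>0$. Yobuko \cite{Yob19} used Witt vectors to define a height $\hgt(X)$, which equals one precisely when $X$ is $F$-split. For normal varieties, Tanaka--Witaszek--Yobuko \cite{TWY24} refined it to a sequence
\[
 \hgt(X)=\hgt^1(X)\leq\hgt^2(X)\leq\cdots,
\]
and they introduced global $n$-quasi-$F$-regularity, which for $n=1$ is global $F$-regularity. Their definition of $\hgt^e$ makes sense for every scheme which satisfies Serre's condition $(S_2)$ and the condition $(G_1)$ of being Gorenstein in codimension one.

Matsumoto \cite{Mat26} recently defined heights $\hgt^e_d(\TT)$ for a proper dg-category $\TT$ with a Serre functor. He proved that $\hgt^1_d(\Perf(X))=\hgt(X)$ when $X$ is proper and Gorenstein of pure dimension $d$, and deduced that $\hgt(X)$ is a derived invariant of such schemes \cite[Theorem B]{Mat26}. He asked whether the same holds for all $e$ \cite[Question 1.1]{Mat26}. His construction uses a functoriality theorem for polygonic spectra whose complete proof is only announced \cite[Remark 3.3]{Mat26}.

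We treat all $e$, remove the Gorenstein hypothesis, and obtain derived invariance without that functoriality theorem. The main difficulty is that the shifted dualizing complex $\omega_X^\bullet[-d]$ of a $d$-dimensional variety is connective only when the variety is Cohen--Macaulay. Without connectivity, the descent spectral sequence does not isolate the top cohomology of Witt vectors. We therefore allow the coefficient bimodule to be changed outside the Gorenstein locus, and we describe the permitted changes in terms of the category alone.

\subsection{The categorical construction}
Let $\TT$ be a proper dg-category, and let $S_\TT$ be its $k$-linear dual bimodule, which need not be invertible. For a bimodule $P$, let
\[
 \TT[P]=\TT\oplus P\oplus P^{2}\oplus\cdots
\]
be the tensor dg-category. A map $\rho\colon P\to S_\TT[-d]$ gives a trace $t_\rho\colon\pi_{-d}\THH(\TT[P])\to k$. We call $\rho$ \emph{$(n,e)$-split} if $t_\rho\circ\res^{n+e-1}$ vanishes on the kernel of
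\[
 F^e\colon\pi_{-d}\TR^{n+e}(\TT[P])\longrightarrow\pi_{-d}\TR^n(\TT[P]).
\]
In Definition~\ref{def:modification} we single out an intrinsic class of maps $\rho$, the \emph{$d$-modifications}, and we set
\[
 h^e_d(\TT):=\inf\{n\geq1\mid\TT\text{ has an $(n,e)$-split $d$-modification}\}.
\]

\subsection{Comparison with the classical invariants}
For a scheme $X$ of finite type over $k$, let $X_d$ be the open subscheme on which $\omega_X^\bullet[-d]$ is an invertible sheaf. The Gorenstein locus is $X^{\Gor}=\coprod_dX_d$.

\begin{maintheorem}[Arbitrary proper schemes; Subsection~\ref{ss:proof-A}]\label{main:formula}
Let $X$ be a proper scheme over $k$, let $d\geq0$, and let $n,e\geq1$. Then $X_d$ is $n$-quasi-$F^e$-split if and only if $\Perf(X)$ has an $(n,e)$-split $d$-modification. Thus
\[
 h^e_d(\Perf(X))=\hgt^e(X_d).
\]
If $X$ has pure dimension $d$ and satisfies $(S_2)$ and $(G_1)$, this number is $\hgt^e(X)$.
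\end{maintheorem}

For Gorenstein $X$ of pure dimension $d$, it is also equal to Matsumoto's invariant $\hgt^e_d(\Perf(X))$, so his question has a positive answer (Proposition~\ref{prop:question}). That comparison is the only place where we use results of \cite{Mat26}, and hence the only place which depends on the announced functoriality theorem.

\begin{maintheorem}[Derived invariance; Subsections~\ref{ss:proof-A} and~\ref{ss:proof-B}]\label{main:invariance}
Let $X$ and $Y$ be proper schemes over $k$ such that $\Perf(X)$ and $\Perf(Y)$ are equivalent $k$-linear dg-categories.
\begin{enumerate}
\item We have $\hgt^e(X^{\Gor})=\hgt^e(Y^{\Gor})$ for every $e\geq1$.
\item If $X$ and $Y$ satisfy $(S_2)$ and $(G_1)$, for instance if each is normal or Gorenstein, then $\hgt^e(X)=\hgt^e(Y)$ for every $e\geq1$.
\item If $X$ and $Y$ are normal varieties and $n\geq1$, then $X$ is globally $n$-quasi-$F$-regular if and only if $Y$ is.
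\end{enumerate}
\end{maintheorem}

By (ii), quasi-$F^\infty$-splitting and uniform quasi-$F^\infty$-splitting are derived invariants of normal proper varieties as well. They mean, respectively, that the numbers $\hgt^e$ are all finite and that they are bounded. For Cohen--Macaulay targets, the method also applies to functors which are not equivalences.

\begin{maintheorem}[Fully faithful functors; Subsection~\ref{ss:proof-C}]\label{main:monotone}
Let $X$ and $Y$ be proper schemes over $k$. Assume that $X$ is Cohen--Macaulay of pure dimension $d$ and satisfies $(G_1)$. If there is a fully faithful $k$-linear dg-functor $\Perf(Y)\to\Perf(X)$, then
\[
 \hgt^e(Y_d)\leq\hgt^e(X)\qquad(e\geq1).
\]
In particular, $\hgt^e(Y)\leq\hgt^e(X)$ if $Y$ has pure dimension $d$ and satisfies $(S_2)$ and $(G_1)$.
\end{maintheorem}

The last inequality can fail for smooth projective varieties of different dimensions (Example~\ref{ex:blowup}). In Theorem~\ref{main:formula}, one cannot replace $X_d$ by $X$ even for integral curves (Example~\ref{ex:curve}). Theorem~\ref{main:invariance} covers all proper varieties for which the notions of \cite{TWY24} are defined. Yobuko's height is defined for all schemes, however, and we do not settle the following.

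\begin{question}
Is $\hgt(X)$ itself a derived invariant of proper schemes which fail $(S_2)$ or $(G_1)$?
\end{question}

\subsection{Relation to previous work}
The closest work is \cite{Mat26}. From it we take the idea of reading off quasi-$F$-splitting from the lowest homotopy group of TR twisted by the Serre functor. For Calabi--Yau varieties, the derived invariance of $\hgt$ follows from earlier work of Yobuko \cite{Yob19} and Antieau--Bragg \cite{AB22}. Krah--Vial \cite{KV23} proved the case $n=1$ of Theorem~\ref{main:invariance}(iii) for normal Gorenstein projective varieties.

Guisado Villalgordo--Lank \cite{GL26} and Lank \cite{Lan26} show that the Gorenstein property, the Cohen--Macaulay property and the dimension are Fourier--Mukai invariants of proper schemes. As in \cite{Lan26}, we test the dualizing complex against perfect complexes supported at a point. The link between tensor algebras and TR with coefficients goes back to Lindenstrauss--McCarthy \cite{LM12}. Our identification of anticanonical rings follows Bondal--Orlov \cite{BO01}, and Proposition~\ref{prop:criterion} adapts the cohomological criterion \cite[Lemma 3.10]{TWY24} to open subschemes of proper schemes.

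\subsection{Organization of the paper}
Section~\ref{sec:classical} recalls the classical notions and converts them into conditions on top cohomology. Section~\ref{sec:invariants} constructs the invariants, and Section~\ref{sec:descent} computes the relevant homotopy groups for schemes. Section~\ref{sec:proper} proves the main theorems except for Theorem~\ref{main:invariance}(iii), and ends with examples. Quasi-$F$-regularity is the subject of Section~\ref{sec:regular}.

\section{Conventions and classical definitions}\label{sec:classical}

\subsection{Conventions}
Schemes over $k$ are separated and of finite type, and varieties are integral. We write $D(X)$ for the quasi-coherent derived category, $\omega_X^\bullet$ for the dualizing complex relative to $k$, and $\Tr\colon H^0(X,\omega_X^\bullet)\to k$ for the trace when $X$ is proper. Tensor products of complexes are derived. We put $\pi_i=H^{-i}$, and call a complex or a spectrum connective if $\pi_i=0$ for $i<0$. Throughout, $q=p^e$ and $\inf\emptyset=\infty$.

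We often use Deligne's formula \cite{Del66}. Let $I$ be a coherent ideal on a Noetherian scheme, and let $U$ be the complement of its zero locus. If $M$ is a coherent sheaf and $K$ is a bounded below complex with quasi-coherent cohomology, then
\begin{equation}\label{eq:Deligne}
 \colim_a\Hom(I^aM,K)\simeq\Hom(M|_U,K|_U).
\end{equation}
(The statement for complexes follows from the one for sheaves by resolving $K$ by injective quasi-coherent sheaves.)

\subsection{Lattices and Witt vectors}\label{ss:lattices}
For an $\mathbf F_p$-algebra $B$, let $\res$, $V$ and $[-]$ denote restriction, Verschiebung and the Teichm\"uller lift on Witt vectors. Let $\varphi$ be the endomorphism $(b_i)\mapsto(b_i^p)$ of $W_n(B)$. The Frobenius $F\colon W_{n+1}(B)\to W_n(B)$ is $\varphi\circ\res$.

Let $j\colon U\to X$ be an open immersion of schemes over $k$, let $I$ be the ideal of $X\setminus U$, and let $\Lambda$ be an invertible sheaf on $U$. A \emph{lattice} in $\Lambda$ is a coherent subsheaf $L\subset j_*\Lambda$ with $L|_U=\Lambda$. Lattices exist, and they are supported on the closure $\overline U$. For $r\geq1$, let $L^r\subset j_*\Lambda^{r}$ be the lattice generated by $r$-fold products of sections of $L$, and put
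\[
 B(L):=\OO_X\oplus L\oplus L^2\oplus\cdots.
\]
For $0\leq w\in\mathbf Z[1/p]$, let $W_n(L)_w\subset W_n(B(L))$ consist of the vectors $(b_0,\dots,b_{n-1})$ with $b_i$ homogeneous of degree $p^iw$; here $b_i=0$ if $p^iw\notin\mathbf Z$. The polynomials defining Witt addition and multiplication are isobaric, so this is a $W_n\OO_X$-submodule. On the graded pieces of the Verschiebung filtration $\Fil^\bullet$ one sees that
\[
 W_n(B(L))=\bigoplus_wW_n(L)_w.
\]
We call $w$ the weight. The map $\res$ preserves weights, and $\varphi$ multiplies them by $p$.

Put $W_n(L):=W_n(L)_1$, so that $W_n(L)_r=W_n(L^r)$ for integers $r\geq1$. The module $W_n(L)$ is coherent, with graded pieces $F^i_*L^{p^i}$ for $0\leq i<n$. Its restriction to $U$ is the Teichm\"uller lift $W_n(\Lambda)$, an invertible $W_n\OO_U$-module. A map $s\colon\Lambda\to\Lambda'$ carrying $L$ into a lattice $L'$ induces
\[
 [s]\colon W_n(L)\longrightarrow W_n(L'),\qquad(b_i)\longmapsto(s^{p^i}b_i).
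\]

\begin{lemma}\label{lem:Witt-Deligne}
Let $e\geq0$, and let $K$ be a bounded below complex with quasi-coherent cohomology on $W_nX$. Then
\[
 \colim_a\Hom(F^e_*W_n(I^aL),K)\simeq\Hom(F^e_*W_n(\Lambda),K|_U).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:Deligne}, it is enough to show that the modules $F^e_*W_n(I^aL)$ are cofinal among the coherent submodules of $F^e_*W_n(L)$ which agree with it on $U$. This is a local question, so let $I=(f_1,\dots,f_r)$. Any such submodule contains $M:=\sum_l[f_l]^bW_n(L)$ for some $b$. For $c\geq0$ we have
\[
 (I^{c+rb}L)^{p^i}\subset\sum_lf_l^{bp^i}(I^cL)^{p^i}.
\]
Since $V^i[f_l^{bp^i}x]=[f_l]^bV^i[x]$, it follows that
\[
 \Fil^iW_n(I^{c+rb}L)\subset M+\Fil^{i+1}W_n(I^cL).
\]
Using this for $i=0,\dots,n-1$ gives $W_n(I^{nrb}L)\subset M$.
\end{proof}

\subsection{Quasi-\texorpdfstring{$F^e$}{Fe}-splitting and quasi-\texorpdfstring{$F$}{F}-regularity}\label{ss:definitions}
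Let $W_n\omega_X^\bullet$ be the dualizing complex of $W_nX$ relative to $W_n(k)$, and let $\gamma\colon\omega_X^\bullet\to W_n\omega_X^\bullet$ be the trace of the closed immersion $X\to W_nX$. On a Gorenstein scheme $U$, we write $\omega_U$ and $W_n\omega_U$ for the dualizing sheaves. Then $\gamma$ identifies $\omega_U$ with $\mathcal Hom_{W_n\OO_U}(\OO_U,W_n\omega_U)$.

\begin{definition}\label{def:split}
Let $U$ be Gorenstein and let $s\in H^0(U,\omega_U^{-m})$. We say that $U$ is \emph{$(n,e)$-split along $s$} if there is a $W_n\OO_U$-linear map
\[
 \psi\colon F^e_*W_n(\omega_U^{q-m})\longrightarrow W_n\omega_U
 \quad\text{with}\quad
 \psi\circ[s]\circ\varphi^e=\gamma\circ\res^{n-1}\ \text{ on }W_n(\omega_U).
\]
A scheme $X$ satisfying $(S_2)$ and $(G_1)$ is \emph{$n$-quasi-$F^e$-split} if $X^{\Gor}$ is $(n,e)$-split along $1\in H^0(X^{\Gor},\OO)$. The least such $n$ is $\hgt^e(X)$.
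\end{definition}

This agrees with the usual definitions. Let $j\colon U=X^{\Gor}\to X$ be the inclusion. Let $Q^e_{X,n}$ be the pushout of $\OO_X\leftarrow W_n\OO_X\to F^e_*W_n\OO_X$, and put
\[
 W_n\omega_X(-K_X):=j_*\bigl(W_n\omega_U\otimes W_n(\omega_U)^{-1}\bigr).
\]
The condition in \cite[Definition 1.1]{TWY24} is the surjectivity of
\[
 \Hom(Q^e_{X,n},W_n\omega_X(-K_X))\longrightarrow\Hom(\OO_X,W_n\omega_X(-K_X))=H^0(X,\OO_X).
\]
The image is an ideal, so this asks that $1$ be in the image. By adjunction it is a condition on $U$, and twisting by $W_n(\omega_U)$ gives Definition~\ref{def:split}. For $e=1$ the pushout is an $\OO_X$-module, so every map from it to $W_n\omega_X(-K_X)$ lands in $j_*\OO_U=\OO_X$. We then recover Yobuko's condition that $\OO_X\to Q^1_{X,n}$ splits.

Now let $X$ be a normal variety and $D$ an effective $\mathbf Q$-divisor with $\lfloor D\rfloor=0$. Let $W_n\OO_X(D)$ be the sheaf of vectors $(f_i)$ of rational functions with $f_i\in\OO_X(\lfloor p^iD\rfloor)$. The pair $(X,D)$ is $n$-quasi-$F^e$-split if the above surjectivity holds for the pushout of
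\[
 \OO_X\longleftarrow W_n\OO_X(D)\longrightarrow F^e_*W_n\OO_X(qD).
\]
This property persists when $D$ or $e$ is decreased, as one sees by restricting the splitting map or composing it with $\varphi$. Following \cite[Definition 1.5]{TWY24}, $X$ is \emph{globally $n$-quasi-$F$-regular} if for every effective Weil divisor $D$ there is a rational $\epsilon>0$ such that $(X,\epsilon D)$ is $n$-quasi-$F^e$-split for all $e$.

Suppose that $0\neq s\in H^0(U,\omega_U^{-m})$, that $\lfloor p^{n-1-c}\dv(s)\rfloor=0$, and that $e\geq c$. Then $W_n\OO_X(p^{-c}\dv(s))=W_n\OO_X$, and the same twisting argument gives
\begin{equation}\label{eq:pairs}
 (X,p^{-c}\dv(s))\text{ is $n$-quasi-$F^e$-split}
 \iff U\text{ is $(n,e)$-split along }s^{p^{e-c}}.
\end{equation}

\subsection{A cohomological criterion}
Let $X$ be proper and put $U=X_d$. A \emph{marked lattice} is a lattice $L$ in $\omega_U$ together with a map $\rho\colon L\to\omega_X^\bullet[-d]$ which is the identity on $U$. Marked lattices exist by \eqref{eq:Deligne}, and each $I^aL$ inherits a marking. We put
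\[
 \Tr_\rho:=\Tr\circ H^d(\rho)\colon H^d(X,L)\longrightarrow k.
\]
Fix $n$, $e$ and $s\in H^0(U,\omega_U^{-m})$, and let $L'$ be a lattice in $\omega_U^{q-m}$ containing $sL^q$. We consider the following condition on the pair $(L,L')$:
\begin{equation}\label{eq:star}
 \Tr_\rho\circ\res^{n-1}\text{ vanishes on }
 \ker\Bigl(H^d(X,W_n(L))\xrightarrow{[s]\varphi^e}H^d(X,W_n(L'))\Bigr).
\end{equation}

\begin{proposition}\label{prop:criterion}
The scheme $U$ is $(n,e)$-split along $s$ if and only if $(I^aL,I^{aq}L')$ satisfies \eqref{eq:star} for some $a\geq0$. If $\dim(X\setminus U)\leq d-2$, one can take $a=0$.
\end{proposition}
\begin{proof}
The ring $W_n(k)$ is self-injective. Duality for the proper $W_n(k)$-scheme $W_nX$ therefore gives, for every coherent module $M$,
\[
 \Hom(M,W_n\omega_X^\bullet[-d])\simeq\Hom_{W_n(k)}(H^d(X,M),W_n(k)).
\]
By transitivity of traces, $\gamma\rho\res^{n-1}$ corresponds to $\Tr_\rho\res^{n-1}$ followed by the inclusion of $k$ as the socle of $W_n(k)$. By self-injectivity, this functional vanishes on the kernel of $[s]\varphi^e$ exactly when it factors through $[s]\varphi^e$. Hence \eqref{eq:star} holds for $(I^aL,I^{aq}L')$ if and only if there is a map
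\[
 \psi_a\colon F^e_*W_n(I^{aq}L')\longrightarrow W_n\omega_X^\bullet[-d]
 \quad\text{with}\quad\psi_a[s]\varphi^e=\gamma\rho\res^{n-1}\ \text{ on }W_n(I^aL).
\]
The restriction of such a map to $U$ is a map $\psi$ as in Definition~\ref{def:split}. Conversely, by Lemma~\ref{lem:Witt-Deligne}, a given $\psi$ extends to a map $\psi_a$ for large $a$, and the required identity holds after a further increase of $a$.

If $\dim(X\setminus U)\leq d-2$, an inclusion of lattices induces an isomorphism on $H^d(X,W_n(-))$, because the cokernel is supported on $X\setminus U$. The condition is then independent of $a$.
\end{proof}

\section{The invariants and their functoriality}\label{sec:invariants}

\subsection{Finite TR}
We use the spectra $\TR^n=\THH^{C_{p^{n-1}}}$ of small dg-categories, with their natural maps $\res,F\colon\TR^{n+1}\to\TR^n$. Hochschild homology $\HH$ is taken over $k$. We need three known facts.
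\begin{enumerate}[label=\textup{(T\arabic*)}]
\item The functors $\TR^n$ and $\HH$ invert Morita equivalences. They send sequences of dg-categories which are exact up to direct summands to fiber sequences \cite[Sections 5 and 7]{BM12}, \cite{Kel99}.
\item There is a natural fiber sequence $\THH_{hC_{p^n}}\to\TR^{n+1}\xrightarrow{\res}\TR^n$ \cite[Theorem 2.2]{HM97}.
\item For a commutative ring $B$ there is a natural isomorphism $\pi_0\TR^n(B)\simeq W_n(B)$, compatible with $\res$ and $F$ \cite[Theorem 3.3]{HM97}.
\end{enumerate}
By (T2) and induction, $\TR^n$ of a connective dg-algebra is connective. In the same way, a map of connective dg-algebras which is surjective on $\pi_0$ is surjective on $\pi_0\TR^n$.

\subsection{Tensor dg-categories}
Let $\TT$ be a pretriangulated, idempotent-complete, proper dg-category over $k$ with a classical generator $G$. We identify $\TT$-bimodules with $k$-linear colimit-preserving endofunctors of the derived category $D(\TT)$, so that $P(x,y)=\RHom(x,Py)$. We write $P^r$ for the $r$-th derived tensor power. Maps of bimodules are taken in the derived category.

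The tensor dg-category $\TT[P]$ has the objects of $\TT$ and the morphism complexes
\[
 \TT[P](x,y)=\bigoplus_{r\geq0}P^r(x,y).
\]
It is formed with a cofibrant model of $P$, and it is graded by the weight $r$. Let $\Phi\colon\TT\to\TT'$ be a dg-functor, and put $(\Phi^*P')(x,y)=P'(\Phi x,\Phi y)$. A map $\alpha\colon P\to\Phi^*P'$ induces a weight-preserving dg-functor $\TT[P]\to\TT'[P']$. Up to homotopy this is independent of choices and compatible with composition, because $\TT[-]$ preserves quasi-isomorphisms of cofibrant bimodules. There is also a dg-functor
\[
 \iota\colon\TT[P^q]\longrightarrow\TT[P],
\]
natural in $P$, which multiplies weights by $q$.

The dual bimodule is $S_\TT(x,y)=\TT(y,x)^\vee$. Evaluation at identity morphisms defines a map $\HH(\TT;S_\TT)\to k$. The Hochschild complex of $\TT[P]$ is graded by weight, and its part of weight one is $\HH(\TT;P)$. For $\rho\colon P\to S_\TT[-d]$, let $t_\rho$ be the composite
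\[
 \pi_{-d}\THH(\TT[P])\to\pi_{-d}\HH(\TT[P])\to\pi_{-d}\HH(\TT;P)\xrightarrow{\rho}\pi_0\HH(\TT;S_\TT)\to k.
\]
As in the introduction, $\rho$ is \emph{$(n,e)$-split} if $t_\rho(\res^{n+e-1}\xi)=0$ for every $\xi\in\pi_{-d}\TR^{n+e}(\TT[P])$ with $F^e\xi=0$.

\begin{lemma}\label{lem:functorial}
Let $\Phi\colon\TT\to\TT'$ be a dg-functor, and let $\delta\colon\Phi^*S_{\TT'}\to S_\TT$ be the dual of its action on morphism complexes. Let $\rho'\colon P'\to S_{\TT'}[-d]$ and $\alpha\colon P\to\Phi^*P'$ be maps of bimodules, and put $\rho=\delta[-d]\circ\Phi^*\rho'\circ\alpha$. Then $t_\rho=t_{\rho'}\circ\alpha_*$. If $\rho'$ is $(n,e)$-split, so is $\rho$.
\end{lemma}
\begin{proof}
The functor $\TT[P]\to\TT'[P']$ preserves weights, and $(\delta g)(\id_x)=g(\id_{\Phi x})$ for $g\in S_{\TT'}(\Phi x,\Phi x)$. This gives the formula for $t_\rho$. The second assertion follows because $\alpha_*$ commutes with $F$ and $\res$.
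\end{proof}

\subsection{Definition of the heights}
\begin{definition}\label{def:modification}
Fix $d\geq0$. An object $E\in\TT$ is \emph{$d$-Gorenstein} if $S_\TT E$ is compact and the complexes
\[
 \RHom(G,S_\TT^mE)[-md]\qquad(m\geq0)
\]
have cohomology in a bounded range of degrees independent of $m$. Let $\TT_\partial\subset\TT$ consist of the objects $E'$ with $\RHom(E,E')=0$ for all $d$-Gorenstein $E$. Let $\langle\TT_\partial\rangle\subset D(\TT)$ be the localizing subcategory it generates.

A \emph{$d$-modification} is a map $\rho\colon P\to S_\TT[-d]$ such that $P(G,G)$ has bounded cohomology and the cone of $\rho$ takes values in $\langle\TT_\partial\rangle$. We let $h^e_d(\TT)$ be the least $n$ for which some $d$-modification is $(n,e)$-split.
\end{definition}

Any two classical generators are built from one another by finitely many shifts, cones and summands, so the choice of $G$ is irrelevant. An equivalence of dg-categories identifies their bimodules, their dual bimodules and their $d$-Gorenstein objects, and hence their $d$-modifications. By Lemma~\ref{lem:functorial}, the existence of an $(n,e)$-split $d$-modification is therefore invariant under derived Morita equivalence.

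\section{Descent and the lowest homotopy group}\label{sec:descent}

Let $X$ be proper, and put $\TT=\Perf(X)$ and $U=X_d$. We regard $N\in D(X)$ as the bimodule $-\otimes N$. Composition followed by $\Tr$ identifies $\RHom(x,y\otimes\omega_X^\bullet)$ with $\RHom(y,x)^\vee$ for perfect $x$ and $y$. Thus $S_\TT$ is the bimodule $\omega_X^\bullet$.

\begin{proposition}\label{prop:bottom}
Let $N\in D(X)$ be connective and supported on $\overline U$. Assume that $N|_U$ is an invertible sheaf $\Lambda$, and that the image $L$ of $H^0(N)\to j_*\Lambda$ is coherent. Then there is an isomorphism
\[
 \pi_{-d}\TR^n(\TT[N])\simeq\pi_{-d}\TR^n(\TT)\oplus\bigoplus_{w>0}H^d(X,W_n(L)_w)
\]
with the following properties.
\begin{enumerate}
\item It is natural in $N$ and compatible with $\res$ and $F$. The functor $\iota\colon\TT[N^{\otimes q}]\to\TT[N]$ corresponds to the inclusion $B(L^q)\subset B(L)$.
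\item Let $n=1$, and let $N=L$ be a marked lattice with marking $\rho$. Then $t_\rho$ equals $\Tr_\rho$ on the summand $H^d(X,L)$ of weight one, and vanishes on the other summands.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\cA=\bigoplus_{r\geq0}N^{\otimes r}$ be the free associative algebra on $N$ in $D(X)$. For an open subset $O\subset X$, let $D(O,\cA)$ be the category of $\cA|_O$-modules in $D(O)$. The free modules on perfect complexes are compact generators of $D(O,\cA)$, and they form the dg-category $\Perf(O)[N]$.

Let $O'\subset O$ be open. The restriction $D(O,\cA)\to D(O',\cA)$ has a fully faithful right adjoint, given by direct image. Its kernel is generated by the free modules on perfect complexes supported on $O\setminus O'$, since these complexes generate the kernel of $D(O)\to D(O')$. By \cite{Nee92}, the compact objects thus form a sequence which is exact up to summands. Moreover, the kernel does not change if $O$ is replaced by an open neighborhood of $O\setminus O'$. It follows from (T1) that $O\mapsto\TR^n(\Perf(O)[N])$ has the Mayer--Vietoris property.

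The augmentation $\cA\to\OO_X$ splits this presheaf as $\TR^n(\Perf(O))\oplus\EE^n(O)$. For affine $O$, Morita invariance identifies $\TR^n(\Perf(O)[N])$ with $\TR^n(\cA(O))$. Hence the homotopy sheaves $\pi_i\EE^n$ vanish for $i<0$ and are supported on $\overline U$, which has dimension at most $d$. The Brown--Gersten spectral sequence \cite{BG73}
\[
 H^a(X,\pi_b\EE^n)\Longrightarrow\pi_{b-a}\EE^n(X)
\]
is therefore concentrated in $0\leq a\leq d$ and $b\geq0$. It gives $\pi_{-d}\EE^n(X)\simeq H^d(X,\pi_0\EE^n)$.

The map $N\to L$ induces a map of algebras $\cA\to B(L)$. This is surjective on $\pi_0$ and is an equivalence outside $\overline U\setminus U$. By (T2) and (T3), we obtain a surjection
\[
 \pi_0\EE^n\longrightarrow\bigoplus_{w>0}W_n(L)_w
\]
whose kernel is supported on $\overline U\setminus U$. This closed set has dimension less than $d$, so the surjection is an isomorphism on $H^d$. This constructs the isomorphism. Every step is natural in the map of algebras $\cA\to B(L)$ and commutes with $\res$ and $F$, which proves (i).

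The same argument applies to $\HH$, compatibly with the map from $\THH$ and with the weight grading. Thus $t_\rho$ vanishes outside weight one. In weight one, the object $\OO_O$ gives a map of presheaves $\mathbf R\Gamma(O,L)\to\HH(\Perf(O);L)$. It induces the identity of $L$ on zeroth homotopy sheaves, and so it realizes the identification $H^d(X,L)\simeq\pi_{-d}\HH(\TT;L)$. Finally, evaluation at the identity of $\OO_X$ on $S_\TT(\OO_X,\OO_X)=\mathbf R\Gamma(X,\omega_X^\bullet)$ is $\Tr$. This proves (ii).
\end{proof}

\begin{corollary}\label{cor:lattice}
A marked lattice $\rho\colon L\to\omega_X^\bullet[-d]$ is $(n,e)$-split as a map of bimodules if and only if $(L,L^q)$ satisfies \eqref{eq:star} with $s=1$.
\end{corollary}
\begin{proof}
The map $F^e$ preserves the summand coming from $\TT$ and sends weight $w$ to weight $qw$. Its kernel is therefore the direct sum of its kernels on the summands. By Proposition~\ref{prop:bottom}(ii), only weight one matters, and there $F^e=\varphi^e\res^e$. The map
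\[
 \res^e\colon H^d(X,W_{n+e}(L))\longrightarrow H^d(X,W_n(L))
\]
is surjective, because $H^d$ is right exact on sheaves supported on $\overline U$. So $\res^e$ maps $\ker F^e$ onto $\ker\varphi^e$, and the two conditions agree.
\end{proof}

\section{Proper schemes}\label{sec:proper}

We keep the notation of Section~\ref{sec:descent}. Bimodules over $\TT$ correspond to kernels in $D(X\times X)$ \cite[Theorem 8.9]{Toe07}, where we let the second factor be the target. The bimodule $N\in D(X)$ has kernel $\Delta_*N$, with $\Delta$ the diagonal. The functor $\Delta_*$ has a right adjoint $\Delta^!$ on bounded below complexes, which commutes with restriction to open subsets.

We also use that a quasi-coherent complex $K$ is bounded if and only if $\RHom(G',K)$ is bounded for a perfect generator $G'$ \cite[Derived Categories of Schemes, Section ``Detecting Boundedness'']{Stacks}. Since $G^\vee\boxtimes G$ generates $D(X\times X)$, a bimodule $P$ has a bounded kernel exactly when $P(G,G)$ is bounded.

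\subsection{Modifications of the dualizing complex}
\begin{lemma}\label{lem:objects}
A perfect complex is $d$-Gorenstein if and only if it is supported in $U$. The category $\langle\TT_\partial\rangle$ is the kernel of $D(X)\to D(U)$. Consequently, the $d$-modifications are the maps $K\to\Delta_*\omega_X^\bullet[-d]$, with $K$ bounded, which are isomorphisms over $X\times U$.
\end{lemma}
\begin{proof}
Suppose that $E$ and $E\otimes\omega_X^\bullet$ are perfect, and let $x$ be in the support of $E$. Then $E\otimes k(x)\neq0$, so $\omega_X^\bullet\otimes k(x)$ is bounded, and the stalk of $\omega_X^\bullet$ at $x$ is perfect. Hence $\OO_{X,x}=\RHom(\omega^\bullet_{X,x},\omega^\bullet_{X,x})$ has finite injective dimension, that is, $x\in X^{\Gor}$.

Conversely, let $E$ be perfect and supported in $X^{\Gor}$. Then $E=\bigoplus_iE_i$ with $E_i$ supported in $X_i$, and
\[
 S_\TT^mE_i[-md]=E_i\otimes\omega_{X_i}^m[m(i-d)]
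\]
is perfect. If $E_i\neq0$, then $\RHom(G,E_i\otimes\omega_{X_i}^m)$ is nonzero, and its cohomology lies in a range independent of $m$. So $E$ is $d$-Gorenstein exactly when $E_i=0$ for $i\neq d$.

In particular, the Koszul complex on a system of parameters at a closed point of $U$, extended by zero, is $d$-Gorenstein. It follows that $\TT_\partial$ consists of the perfect complexes supported on $X\setminus U$, and these generate the kernel of $D(X)\to D(U)$. A bimodule takes values in this subcategory if and only if its integral kernel vanishes on $X\times U$.
\end{proof}

In particular, every marked lattice is a $d$-modification. The next lemma shows that marked lattices suffice.

\begin{lemma}\label{lem:cofinal}
For every $d$-modification $\rho'\colon K\to\Delta_*\omega_X^\bullet[-d]$, there are a marked lattice $(L,\rho)$ and a map $\alpha\colon\Delta_*L\to K$ with $\rho'\alpha=\Delta_*\rho$.
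\end{lemma}
\begin{proof}
Choose any marked lattice $(L,\rho)$. The inverse of $\rho'$ over $X\times U$ is adjoint to a map $\omega_U\to(\Delta^!K)|_U$. By \eqref{eq:Deligne}, after replacing $L$ by some $I^aL$, this extends to a map $L\to\Delta^!K$. Let $\alpha$ be its adjoint. The maps $\rho'\alpha$ and $\Delta_*\rho$ are adjoint to two maps $L\to\Delta^!\Delta_*\omega_X^\bullet[-d]$ which agree on $U$. By \eqref{eq:Deligne}, they agree after one more such replacement.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{main:formula}}{Proof of Theorem A}}\label{ss:proof-A}
Suppose that $U$ is $n$-quasi-$F^e$-split. By Proposition~\ref{prop:criterion}, there is a marked lattice $L$ such that $(L,L^q)$ satisfies \eqref{eq:star} with $s=1$. By Corollary~\ref{cor:lattice}, it is an $(n,e)$-split $d$-modification.

Conversely, suppose that an $(n,e)$-split $d$-modification exists. By Lemma~\ref{lem:cofinal}, some marked lattice factors through it. This marked lattice is $(n,e)$-split by Lemma~\ref{lem:functorial} with $\Phi=\id$. Corollary~\ref{cor:lattice} and Proposition~\ref{prop:criterion} now show that $U$ is $n$-quasi-$F^e$-split.

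If $X$ has pure dimension $d$, then $X_d=X^{\Gor}$, and the last assertion follows from Subsection~\ref{ss:definitions}.\qed

\begin{proof}[Proof of Theorem~\ref{main:invariance}\textup{(i)} and \textup{(ii)}]
By Theorem~\ref{main:formula} and Morita invariance, for all $d$, $n$ and $e$, the scheme $X_d$ is $n$-quasi-$F^e$-split if and only if $Y_d$ is. Taking the disjoint union over $d$ gives (i). Under $(S_2)$ and $(G_1)$, a scheme has the same heights as its Gorenstein locus, which gives (ii).
\end{proof}

\subsection{Matsumoto's question}
Let $X$ be proper and Gorenstein of pure dimension $d$. In \cite[Definition 4.1]{Mat26}, $\hgt^e_d(\Perf(X))$ is the least $n$ for which the map $\eta^e_n$ from $\THH(\TT;\omega_X)$ to the pushout of
\[
 \THH(\TT;\omega_X)\xleftarrow{\ \res^{n+e-1}}\TR^{n+e}(\TT;\omega_X)\xrightarrow{\ F^e\ }\TR^n(\TT;\omega_X^q)
\]
is injective on $\pi_{-d}$. Here $\TR^n(\TT;-)$ is TR with coefficients, as constructed in that paper.

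\begin{proposition}\label{prop:question}
For all $n,e\geq1$, the map $\pi_{-d}(\eta^e_n)$ is injective if and only if $X$ is $n$-quasi-$F^e$-split. Hence
\[
 \hgt^e_d(\Perf(X))=h^e_d(\Perf(X))=\hgt^e(X).
\]
\end{proposition}
\begin{proof}
For an invertible sheaf $\Lambda$ on $X$, \cite[Propositions 3.5 and 6.1, Lemmas 5.1 and 6.2]{Mat26} give isomorphisms $\pi_{-d}\TR^m(\TT;\Lambda)\simeq H^d(X,W_m(\Lambda))$ compatible with $\res$ and $F$. By the exact sequence of the pushout and the surjectivity of $\res^e$ on $H^d$, the kernel of $\pi_{-d}(\eta^e_n)$ is
\[
 M=\res^{n-1}\ker\bigl(\varphi^e\colon H^d(X,W_n(\omega_X))\to H^d(X,W_n(\omega_X^q))\bigr).
\]
Since $\varphi^e([a]\xi)=[a]^q\varphi^e(\xi)$, this is an $H^0(X,\OO_X)$-submodule of $H^d(X,\omega_X)$. By Serre duality, $M=0$ if and only if $\Tr(M)=0$. Now apply Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{main:monotone}}{Proof of Theorem C}}\label{ss:proof-C}
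Assume that $X$ is $n$-quasi-$F^e$-split. As $X$ is Cohen--Macaulay, the sheaf $\omega_X=\omega_X^\bullet[-d]$ is a marked lattice whose marking is the identity. By $(G_1)$ we have $\dim(X\setminus X_d)\leq d-2$. Proposition~\ref{prop:criterion} and Corollary~\ref{cor:lattice} show that the identity of $S_{\Perf(X)}[-d]$ is $(n,e)$-split.

Let $\Phi\colon\Perf(Y)\to\Perf(X)$ be fully faithful. Then $\delta\colon\Phi^*S_{\Perf(X)}\to S_{\Perf(Y)}$ is invertible. Choose a $d$-modification $\rho$ of $\Perf(Y)$, for example a marked lattice. Lemma~\ref{lem:functorial} with $\alpha=\delta^{-1}[-d]\circ\rho$ shows that $\rho$ is $(n,e)$-split. By Theorem~\ref{main:formula}, $Y_d$ is $n$-quasi-$F^e$-split.\qed

\subsection{Examples}
\begin{example}\label{ex:blowup}
Let $C$ be a smooth quartic curve in the plane $\{x_0=0\}\subset\mathbf P^3$, and let $X$ be the blow-up of $\mathbf P^3$ along $C$. There is a fully faithful functor $\Perf(C)\to\Perf(X)$ \cite{Orl92}. The section $(x_0x_1x_2x_3)^{p-1}$ of $\omega_{\mathbf P^3}^{1-p}$ defines a Frobenius splitting. It vanishes to order at least $p-1$ along $C$, so it lifts to a section of $\omega_X^{1-p}$ which splits $X$. Thus $\hgt^e(X)=1$.

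On the other hand, $H^1(C,\omega_C^r)=0$ for $r\geq2$, so $H^1(C,W_n(\omega_C^q))=0$. Since $\res^{n-1}$ is surjective on $H^1$, condition \eqref{eq:star} fails, and $\hgt^e(C)=\infty$.
\end{example}

\begin{example}\label{ex:curve}
Let $X$ be the proper rational curve obtained by adding one smooth point to $\operatorname{Spec}k[t^3,t^4,t^5]$. Its singular point is not Gorenstein, so $X_1\simeq\mathbf A^1$ and $h^1_1(\Perf(X))=1$. A retraction of $\OO_X\to Q^1_{X,n}$ would send the class of $[t^{2p}]$ to $t^2$, as one sees at the generic point. But $t^{2p}$ is regular at the singular point and $t^2$ is not. Hence Yobuko's height of $X$ is infinite.
\end{example}

\section{Quasi-\texorpdfstring{$F$}{F}-regularity}\label{sec:regular}

In this section, $X$ and $Y$ are normal proper varieties, and we fix an identification $\TT=\Perf(X)=\Perf(Y)$. Put $d=\dim X$. By Lemma~\ref{lem:objects}, $\TT$ has a nonzero $d$-Gorenstein object, so $Y_d\neq\emptyset$ and $\dim Y=d$. We put $U=X_d$ and $U'=Y_d$. Their complements have codimension at least two.

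\subsection{Splittings along anticanonical sections}
Consider the anticanonical ring
\[
 A(X):=\bigoplus_{m\geq0}H^0(X,\OO_X(-mK_X))=\bigoplus_{m\geq0}H^0(U,\omega_U^{-m}).
\]
By Lemma~\ref{lem:objects}, the quotient $D(\TT)/\langle\TT_\partial\rangle$ is identified with both $D(U)$ and $D(U')$. Tensoring with a complex on $X$, or on $Y$, descends to this quotient. The functor $S_\TT[-d]$ descends to an autoequivalence $\Omega$, which is both $-\otimes\omega_U$ and $-\otimes\omega_{U'}$. Maps between the kernels $\Delta_*\omega_U^m$ and $\Delta_*\OO_U$ are maps of sheaves, so
\[
 A(X)_m=\Hom(\Omega^m,\id)=A(Y)_m.
\]
On both sides, multiplication by $s\colon\Omega^m\to\id$ from $\omega^{m+r}$ to $\omega^r$ is the transformation $s\Omega^r$. We thus get an isomorphism of graded $k$-algebras $A(X)\simeq A(Y)$, written $s\mapsto s'$.

\begin{proposition}\label{prop:along}
Let $s\in A(X)_m$ with $m<q$. If $U$ is $(n,e)$-split along $s$, then $U'$ is $(n,e)$-split along $s'$.
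\end{proposition}
\begin{proof}
Let $P$ and $P'$ be the $\TT$-bimodules given by the lattices $\omega_X$ and $\OO_X((q-m)K_X)$ on $X$. The canonical map $\rho_X\colon\omega_X\to\omega_X^\bullet[-d]$ is a marking. Multiplication by $s$ gives a map $u\colon P^q\to P'$, which descends to $s\Omega^{q-m}$.

We now view $P$ and $P'$ as kernels on $Y\times Y$. They are bounded. Since they descend to $\Omega$ and $\Omega^{q-m}$, their restrictions to $Y\times U'$ are $\Delta_*\omega_{U'}$ and $\Delta_*\omega_{U'}^{q-m}$. By Lemma~\ref{lem:cofinal} for $Y$, there are a marked lattice $(L,\rho_Y)$ on $Y$ and a map $\alpha\colon\Delta_*L\to P$ with $\rho_X\alpha=\Delta_*\rho_Y$. This equation shows that $\alpha$ descends to the identity of $\Omega$.

Put $N=\tau^{\leq0}\Delta^!P'\in D(Y)$, and let $\beta\colon\Delta_*N\to P'$ be induced by the counit. For a quasi-coherent sheaf $M$ one has $\tau^{\leq0}\Delta^!\Delta_*M=M$, so $N|_{U'}=\omega_{U'}^{q-m}$. The image $L'$ of $H^0(N)$ in the coherent sheaf $\OO_Y((q-m)K_Y)$ is a lattice. As $L^{\otimes q}$ is connective, adjunction gives a map $v\colon L^{\otimes q}\to N$ with $\beta\circ\Delta_*v=u\circ\alpha^q$. On $U'$, the map $v$ is multiplication by $s'$. In particular $s'L^q\subset L'$. We have a homotopy commutative diagram
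\[
\begin{CD}
 \TT[L] @<{\iota}<< \TT[L^{\otimes q}] @>{v}>> \TT[N]\\
 @V{\alpha}VV @V{\alpha^q}VV @VV{\beta}V\\
 \TT[P] @<{\iota}<< \TT[P^q] @>{u}>> \TT[P'].
\end{CD}
\]
We compute $\pi_{-d}\TR$ of the top row by Proposition~\ref{prop:bottom} on $Y$, and of the bottom row by the same proposition on $X$.

Let $\xi\in H^d(Y,W_n(L))$ satisfy $[s']\varphi^e\xi=0$. Lift it to
\[
 \tilde\xi\in H^d(Y,W_{n+e}(L))\subset\pi_{-d}\TR^{n+e}(\TT[L]).
\]
Regard $\zeta=\varphi^e\xi\in H^d(Y,W_n(L^q))$ as an element of weight one in $\pi_{-d}\TR^n(\TT[L^{\otimes q}])$. Then $F^e\tilde\xi=\iota_*\zeta$ and $v_*\zeta=0$. The diagram gives
\[
 F^e\alpha_*\tilde\xi=\iota_*(\alpha^q)_*\zeta,\qquad u_*(\alpha^q)_*\zeta=0.
\]
Let $\tilde\xi_X$ and $\zeta_X$ be the components of weight one of $\alpha_*\tilde\xi$ and $(\alpha^q)_*\zeta$. Taking weight $q$ in the first equation and weight one in the second, we find
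\[
 \varphi^e\res^e\tilde\xi_X=\zeta_X,\qquad[s]\zeta_X=0.
\]
Proposition~\ref{prop:criterion} on $X$, with $a=0$, yields $\Tr_{\rho_X}(\res^{n+e-1}\tilde\xi_X)=0$. By Lemma~\ref{lem:functorial} and Proposition~\ref{prop:bottom}(ii),
\[
 \Tr_{\rho_Y}(\res^{n-1}\xi)=t_{\rho_X}(\res^{n+e-1}\alpha_*\tilde\xi)=\Tr_{\rho_X}(\res^{n+e-1}\tilde\xi_X)=0.
\]
So $(L,L')$ satisfies \eqref{eq:star} for $s'$, and Proposition~\ref{prop:criterion} on $Y$ completes the proof.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{main:invariance}(iii)}{Proof of Theorem B(iii)}}\label{ss:proof-B}
It remains to see that there are enough anticanonical sections. Let $k(X)_0\subset k(X)$ be the field of quotients of homogeneous elements of $A(X)$ of the same degree. It depends only on the graded algebra $A(X)$.

\begin{lemma}\label{lem:big}
The following conditions on a normal proper variety $X$ of dimension $d$ are equivalent, and they hold if $X$ is globally $n$-quasi-$F$-regular.
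\begin{enumerate}
\item Every effective Weil divisor $D$ satisfies $D\leq\dv(s)$ for some nonzero homogeneous $s\in A(X)$.
\item The field $k(X)_0$ has transcendence degree $d$ over $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
By taking products, it suffices to check (i) for prime divisors. Assume (i), and let $f\in k(X)$. If $\dv(s)$ dominates the divisor of poles of $f$, then $fs\in A(X)$. So $k(X)_0=k(X)$.

Assume (ii), and let $D$ be prime. Since $k(X)$ is algebraic over $k(X)_0$, the valuation of $D$ is nontrivial on $k(X)_0$. Some nonzero quotient $s_1/s_2$ therefore vanishes along $D$, and $D\leq\dv(s_1)$.

Finally, let $X$ be globally $n$-quasi-$F$-regular and let $D$ be prime. For large $c$, the pair $(X,p^{-c}D)$ is $n$-quasi-$F^c$-split. On the regular locus of $X$, this gives a nonzero map $F^c_*W_n(M)\to W_n\omega$, where $M=\OO(p^cK_X+D)$. Let $i$ be maximal such that it is nonzero on $\Fil^i$. It induces a nonzero map from $F^{c+i}_*M^{p^i}$, which lands in $\omega$ because its source is an $\OO$-module. By duality for Frobenius, $\omega\otimes M^{-p^i}$ has a nonzero section. This is an element $s\in A(X)$ of degree $p^{c+i}-1$ with $\dv(s)\geq p^iD$.
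\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:invariance}\textup{(iii)}]
By symmetry, we may assume that $X$ is globally $n$-quasi-$F$-regular. Since $A(X)\simeq A(Y)$, the variety $Y$ satisfies the conditions of Lemma~\ref{lem:big}. Let $D$ be an effective Weil divisor on $Y$. Choose $0\neq s\in A(X)_m$ with $D\leq\dv(s')$. Choose $c$ so large that
\begin{itemize}
\item $p^c>m$;
\item the coefficients of $p^{n-1-c}\dv(s)$ and $p^{n-1-c}\dv(s')$ are less than one;
\item $(X,p^{-c}\dv(s))$ is $n$-quasi-$F^e$-split for every $e$.
\end{itemize}
Let $e\geq c$. By \eqref{eq:pairs}, $U$ is $(n,e)$-split along $s^{p^{e-c}}$, whose degree is less than $p^e$. By Proposition~\ref{prop:along}, $U'$ is $(n,e)$-split along $(s')^{p^{e-c}}$. By \eqref{eq:pairs} again, $(Y,p^{-c}\dv(s'))$ is $n$-quasi-$F^e$-split. Decreasing the divisor and the exponent, we conclude that $(Y,p^{-c}D)$ is $n$-quasi-$F^e$-split for every $e\geq1$.
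\end{proof}

\end{document}
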